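\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cEnd}{\mathcal{E}\mathnormal{nd}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spz}{sp}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}

\title{Hacking's exceptional bundles via syzygies}
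\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In 2011 P.~Hacking showed how to obtain an exceptional vector bundle on a smooth surface from a degeneration to a surface with a Wahl singularity \cite{H13}. We give a short proof of his theorem. Near the singular point we write the bundle down as the module of relations between $n$ monomials. All of its properties are then read off from its limit on the singular surface.

Fix coprime integers $0<a<n$. The \emph{Wahl singularity} of type $\frac{1}{n^2}(1,na-1)$ is the germ at the origin of the quotient of $\bC^2_{u,v}$ by $\bZ/n^2\bZ$ acting with weights $(1,na-1)$. A vector bundle $F$ on a smooth projective surface is \emph{exceptional} if its only endomorphisms are the scalars and $\Ext^i(F,F)=0$ for $i>0$.

\begin{thm}[{Hacking \cite[Theorem~1.1]{H13}}]\label{main}
Suppose that the normal projective surface $X$ is smooth except for one point $P$, a Wahl singularity of type $\frac{1}{n^2}(1,na-1)$. Let $\cX/(0\in T)$ be a one parameter deformation of $X$ with smooth general fiber $Y$ and with $K_{\cX}$ $\bQ$-Cartier. Suppose that $H_1(Y,\bZ)$ is a finite group whose order is prime to $n$.
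\begin{enumerate}
\item Specialization embeds $H_2(Y,\bZ)$ in $H_2(X,\bZ)$, and the quotient is cyclic of order $n$.
\item If also $H^{2,0}(Y)=0$, then there are a base change $T'\to T$ of degree $a$, a reflexive sheaf $\cE$ on $\cX'=\cX\times_T T'$, and a reflexive sheaf $A$ of rank $1$ on $X$ with the following properties.
\begin{enumerate}
\item The restriction $F=\cE|_Y$ is an exceptional bundle of rank $n$.
\item The restriction $E=\cE|_X$ is torsion-free, $E^{\vee\vee}\simeq A^{\oplus n}$, and $E^{\vee\vee}/E$ vanishes away from $P$.
\item For any fiberwise ample line bundle $\cH$ on $\cX/T$, the bundle $F$ is slope stable with respect to $\cH|_Y$.
\item The Chern classes of $F$ satisfy
\begin{gather*}
c_1(F)=nc_1(A),\qquad c_2(F)=\frac{n-1}{2n}\bigl(c_1(F)^2+n+1\bigr),\\
c_1(F)\cdot K_Y\equiv\pm a \bmod n,\\
H_2(X,\bZ)=H_2(Y,\bZ)+\bZ\cdot(c_1(F)/n).
\end{gather*}
\end{enumerate}
\end{enumerate}
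\end{thm}

\begin{rem}
We prove (b) in the stronger form $E\simeq A^{\oplus n}$. That this can be achieved was first shown by Y.~Kawamata \cite[Theorem~1.1]{K21}. Our signs agree with his; one passes to those of \cite{H13} by dualizing.
\end{rem}

The proof in \cite{H13} makes a weighted blowup of $\cX'$ with exceptional divisor $W=(XY=Z^n+T^a)\subset\bP(1,na-1,a,n)$. Its main step is the construction of an exceptional bundle on $W$ \cite[Proposition~5.1]{H13}. This is an induction along the Euclidean algorithm for $(n,a)$, in which each stage requires a further degeneration and blowup, a toric proof of global generation, and a mutation. Stability comes from a theorem on simple bundles over a nodal curve of genus one. The later constructions of Cho \cite{C20} and Kawamata \cite{K21} take the bundle on $W$ as input, and the work of Tevelev--Urz\'ua \cite{TU22} and Lekili--Tevelev \cite{LT24} builds on \cite{H13} and \cite{K21}. We know of no earlier proof that avoids this induction.

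The proof given here does without the blowup, the surface $W$, and the induction. It rests on two observations. First, the divisor $(y=0)$ in $(xy=z^n-t^a)$ is the product of a line and the curve $(z,t)=(s^a,s^n)$, and the relations between the monomials $x^{n-1},x^{n-2}s,\ldots,s^{n-1}$ give a deformation of $A^{\oplus n}$ near $P$ (\S\ref{syzygy}). A global deformation then exists because $H^2(\cO_X)=0$ (\S\ref{glueing}). Second, \emph{every} deformation of $A^{\oplus n}$ to $Y$ is exceptional (\S\ref{exceptional}). It is stable because no class $rc_1(A)$ with $0<r<n$ lifts to $Y$, its $\Ext^2$ vanishes by semicontinuity, and its $\Ext^1$ vanishes by Riemann--Roch.

Several ingredients are borrowed. Producing modules on $(xy=f)$ as syzygies of modules on $(f=0)$ is the idea behind Kn\"orrer periodicity \cite{Kn87}. The exact sequence in Lemma~\ref{topology} is well known, see e.g.\ \cite[\S3]{C20}. Curves like the one in Lemma~\ref{curve} are used in \cite{TU22}, and part (4) of that lemma is Hacking's computation. Proposition~\ref{global} is the usual obstruction argument, cf.\ \cite[\S2]{K21}. The proof of stability begins by specializing a destabilizing quotient, as does that of \cite[Proposition~4.4]{H13}. No result of \cite{H13} is assumed.

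\bigskip

\noindent
\emph{Notation}. We work with complex analytic spaces. The base $T$ is a disc with coordinate $t$, which we shrink when needed. Statements about the general fiber $Y=\cX_t$ are asserted for all $t\neq0$ outside a closed discrete subset of $T$. Homology has integer coefficients unless stated otherwise. We write $\cF_t=\cF|_{\cX_t}$, and call $\cF$ a \emph{deformation} of $\cF_0$ if it is coherent and flat over $T$. The general facts we use about depth and Quot spaces are stated in \S\ref{background}.

\section{Wahl singularities}\label{wahl}

We recall two standard facts about a smoothing $(P\in\cX)/T$ of a Wahl singularity with $K_{\cX}$ $\bQ$-Cartier. First, it is a pullback of the family $(xy=z^n+t)/\frac1n(1,-1,a)$, see \cite[\S3]{KSB88}, \cite[\S3]{H04}. So, for a suitable coordinate $t$ and some $m\ge1$, it is the germ at the origin of
\begin{equation}\label{normalform}
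(xy=z^n-t^m)\subset\bigl(\bC^3_{x,y,z}/\tfrac1n(1,-1,a)\bigr)\times T.
\end{equation}
On the special fiber, $(x,y,z)=(u^n,v^n,uv)$. Second, its Milnor fiber $M$ is a rational homology ball with $H_1(M)\simeq\bZ/n\bZ$ and $H_2(M)=0$ \cite[5.9.1]{W81}. The boundary of $M$ is the link $L$ of $P\in X$, and $H_1(L)\simeq\bZ/n^2\bZ$.

Now let $\cX/T$ be as in Theorem~\ref{main}. Remove a small conical neighborhood of $P$ from $X$ to get a manifold $X^o$ with boundary $L$. The family is differentiably trivial away from $P$, so $Y=X^o\cup_LM$. By excision and Poincar\'e duality
$$H_2(X)=H_2(X^o,L)=H_2(Y,M)=H^2(X^o).$$
The specialization map $\spz$ is the natural map $H_2(Y)\to H_2(Y,M)$, or equivalently the restriction $H^2(Y)\to H^2(X^o)$. It preserves intersection numbers, since over $\bQ$ they are computed on both surfaces by the cup product on $H^2(X^o,L)$. Clearly $\spz(K_Y)=K_X$. The class $c_1$ of a coherent sheaf on $X$ is that of its determinant on $X^o$. If $\cF$ is a coherent sheaf on $\cX$ that is flat over $T$, then the line bundle $\det\cF$ on $\cX\setminus\{P\}$ restricts to $\det\cF_t$ on each fiber, so
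\begin{equation}\label{c1}
\spz(c_1(\cF|_Y))=c_1(\cF|_X).
\end{equation}

\begin{lem}\label{topology}
The group $H_1(X)$ is finite, and $\spz$ is injective with cokernel $\bZ/n\bZ$. The boundary map $\partial\colon H_2(X)\to H_1(L)$ is surjective, and if $\partial\alpha$ generates $H_1(L)$ then $\alpha$ generates $\coker(\spz)$.
\end{lem}

\begin{proof}
The homology sequence of the pair $(Y,M)$ reads
$$0\to H_2(Y)\to H_2(X)\to H_1(M)\to H_1(Y)\to H_1(X)\to0.$$
The map $H_1(M)\to H_1(Y)$ is zero, as the two groups have coprime orders. This gives the first statement. The surjection $H_2(X)\to H_1(M)\simeq\bZ/n\bZ$ factors through $\partial$. An element of $\bZ/n^2\bZ$ is a generator if and only if its image under a surjection to $\bZ/n\bZ$ is one, and the second statement follows.
\end{proof}

\section{Syzygy construction}\label{syzygy}

\begin{prop}\label{local}
Let $I$ be the ideal of the curve $(v=0)$ in the germ $(P\in X)$. After the base change $t\mapsto t^a$, the sheaf $I^{\oplus n}$ has a deformation over the germ $(P\in\cX')$.
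\end{prop}

\begin{proof}
After the base change, \eqref{normalform} becomes the pullback of the family $(xy=z^n-t^a)$ under $t\mapsto t^m$, so it suffices to treat the latter family. Let
$$S=\bC[x,y,z,t]/(xy-z^n+t^a),$$
graded by $\bZ/n\bZ$ with $\deg(x,y,z,t)=(1,-1,a,0)$. The coordinate ring of the family is the degree $0$ part $R$ of $S$. Grade $\bC[x,s]$ by total degree modulo $n$. Then
$$S\to\bC[x,s],\qquad(x,y,z,t)\mapsto(x,0,s^a,s^n)$$
is a homomorphism of graded rings. Hence the degree $-1$ part $N$ of $\bC[x,s]$ is an $R$-module. Over the subring $\bC[x^n,t]\subset R$ it is free, with basis
$$e_i=x^{n-1-i}s^i,\qquad0\le i<n.$$
Let $\epsilon_0,\ldots,\epsilon_{n-1}$ be the standard basis of $R^{\oplus n}$, and define $G$ by the exact sequence
\begin{equation}\label{defG}
0\to G\to R^{\oplus n}\to N\to0,\qquad\epsilon_i\mapsto e_i.
\end{equation}
None of these modules has $\bC[t]$-torsion. So $G$ is flat over $\bC[t]$, and \eqref{defG} stays exact modulo $t$. Denote reduction modulo $t$ by a bar. We must show that $\bar G=\ker(\bar R^{\oplus n}\to\bar N)$ is isomorphic to $I^{\oplus n}$.

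The ring $\bar R$ is spanned by the invariant monomials in $u,v$, and $I$ by those divisible by $v$. The function $\phi=x^a/z=u^{na-1}/v$ is invariant. Therefore
$$\bar R=\bC[x^n]\oplus I\qquad\text{and}\qquad\phi I\subset\bar R.$$
Put $\epsilon_i=0$ and $e_i=0$ for $i\ge n$, and define
$$\psi\colon I^{\oplus n}\to\bar R^{\oplus n},\qquad(f_0,\ldots,f_{n-1})\mapsto\sum_i\bigl(f_i\,\epsilon_i-(\phi f_i)\,\epsilon_{i+a}\bigr).$$
This map is injective, because its matrix over the fraction field is unitriangular. We claim that its image is $\bar G$.

In $\bC[x,s]/(s^n)$ we have $ze_i=x^ae_{i+a}$. So for $f\in I$
$$x^a\bigl(fe_i-(\phi f)e_{i+a}\bigr)=(\phi f)(ze_i-x^ae_{i+a})=0.$$
As $x$ is not a zero divisor in that ring, $\im\psi\subset\bar G$. Next, $\bar R=\bC[x^n]\oplus I$ gives
$$\bar R\epsilon_i\subset\bC[x^n]\epsilon_i+\bar R\epsilon_{i+a}+\im\psi\qquad\text{for all }i.$$
Hence the $\epsilon_i$ generate $\coker\psi$ over $\bC[x^n]$. Their images $e_i$ form a basis of $\bar N$ over $\bC[x^n]$. So $\coker\psi\to\bar N$ is an isomorphism, as claimed.
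\end{proof}

\begin{ex}
Take $n=2$, $a=1$. The general fiber of the local family is the complement of the conic $(xy=z^2)$ in $\bP^2$, and $N$ consists of the odd polynomials in $x$ and $z$. On this fiber \eqref{defG} is the restriction of
$$0\to\Omega_{\bP^2}(1)\to\cO_{\bP^2}^{\oplus2}\xrightarrow{(x,z)}\cO_\ell(1)\to0,\qquad\ell=(y=0).$$
\end{ex}

\section{Glueing}\label{glueing}

From now on $\cX/T$ satisfies the hypotheses of Theorem~\ref{main}(2). They are preserved by finite base change, and they imply $\chi(\cO_Y)=1$.

\begin{lem}\label{curve}
We have $H^1(\cO_X)=H^2(\cO_X)=0$. There is a curve $D\subset X$ such that, writing $A=\cO_X(-D)$,
\begin{enumerate}
\item $A\simeq I$ near $P$,
\item $c_1(A)$ generates $H_2(X)/H_2(Y)\simeq\bZ/n\bZ$,
\item $\chi(A)=1+\frac12D\cdot(D+K_X)-\frac12\bigl(1-\frac1{n^2}\bigr)$, and
\item $D\cdot K_X\equiv-a/n\bmod\bZ$.
\end{enumerate}
\end{lem}

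\begin{proof}
Let $\hat X\to X$ be the minimal resolution. Its exceptional locus is a chain of $2$-spheres, so $H_1(\hat X)=H_1(X)$ is finite and $H_2(\hat X)\to H_2(X)$ is surjective. Quotient singularities are rational, so $H^i(\cO_X)=H^i(\cO_{\hat X})$. This group vanishes for $i=1$ because $b_1(\hat X)=0$, and then for $i=2$ because $\chi(\cO_X)=\chi(\cO_Y)=1$. By the exponential sequence every class in $H_2(\hat X)$ is that of a divisor. The same therefore holds for $H_2(X)$.

The local class group at $P$ is the character group of $\bZ/n^2\bZ$, and is generated by $(v=0)$. It is identified by $c_1$ with $H^2(L)=H_1(L)$, and $\partial$ sends a divisor to its local class. So Lemma~\ref{topology} provides a Weil divisor $D$ satisfying (1) and (2).

Adding a sufficiently ample Cartier divisor, we may assume that $\cO_X(D)$ is globally generated. Its stalk at $P$ is isomorphic to the module of power series in $u,v$ having the same weight as $v$. Thus the germ $v'$ of a general section contains the monomial $v$ with nonzero coefficient, and $u,v'$ are again orbifold coordinates. Replace $D$ by the zero locus of this section. Then $D$ is a smooth curve: away from $P$ this is Bertini's theorem, and at $P$ it has the local coordinate $w=u^{n^2}$.

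The line bundle $\cO_X(n^2(K_X+D))$ is generated at $P$ by $(du\wedge dv'/v')^{\otimes n^2}$. The residue of this generator along $D$ is $\pm(du)^{\otimes n^2}$, a constant multiple of $w^{1-n^2}(dw)^{\otimes n^2}$. So the line bundle restricts to $\omega_D^{\otimes n^2}((n^2-1)P)$ on $D$, and
$$D\cdot(D+K_X)=-2\chi(\cO_D)+1-\tfrac1{n^2}.$$
Since $\chi(A)=1-\chi(\cO_D)$, this proves (3).

Finally, choose a canonical divisor having no component in common with $D$. The form $du\wedge dv/u^{na}$ is invariant, so near $P$ this divisor differs from $-na\,(u=0)$ by a Cartier divisor. The local intersection number of $(u=0)$ with $D$ is $1/n^2$, and Cartier divisors contribute integers. This proves (4).
\end{proof}

Since $H^2(\cO_X)=0$, an ample line bundle on $X$ extends to $\cX$. So $\cX/T$ is projective.

\begin{prop}\label{global}
If $E=A^{\oplus n}$ has a deformation $\cG$ over the germ $(P\in\cX)$, then it has a deformation $\cE$ over $\cX$.
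\end{prop}

\begin{proof}
Cover $X$ by a small Stein neighborhood $U_0$ of $P$ and finitely many Stein open sets $U_i\not\ni P$, $i>0$, on which $E$ is free. Deform $E|_{U_0}$ by $\cG_0=\cG$, and $E|_{U_i}$ for $i>0$ by a free sheaf $\cG_i$. On the overlaps $U_{ij}$, $i\ne j$, all these sheaves are locally free.

Modulo $t$, the $\cG_i$ are glued to $E$ by isomorphisms $g_{ij}$. Suppose the $g_{ij}$ have been lifted to a cocycle modulo $t^k$. As $U_{ij}$ is Stein, we can lift them to isomorphisms modulo $t^{k+1}$ with $g_{ji}=g_{ij}^{-1}$. Then $g_{ij}g_{jl}g_{li}=1+t^kc_{ijl}$, where $c$ is a \v Cech $2$-cocycle with values in $\cEnd E=\cO_X^{\oplus n^2}$. Since $H^2(\cO_X)=0$, it is the coboundary of a cochain $b$, and the maps $(1-t^kb_{ij})g_{ij}$ form a cocycle modulo $t^{k+1}$. We obtain compatible flat deformations $E_k$ of $E$ over $\bC[t]/(t^k)$ for all $k$.

Choose $d$ such that $E(d)$ is globally generated and $H^1(E(d))=0$. A surjection $\cO_X(-d)^{\oplus p}\to E$ then lifts compatibly to all the $E_k$. This defines a formal section of the relative Quot space of $\cO_{\cX}(-d)^{\oplus p}$ over $T$. By Artin's theorem (\S\ref{quot}) there is a holomorphic section through the same point $[E]$. Let $\cE$ be the corresponding quotient.
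\end{proof}

\section{Exceptional bundles}\label{exceptional}

In this section $\cE$ is any deformation of $A^{\oplus n}$ over $\cX$, and $F=\cE|_Y$. The sheaf $A$ has depth $2$ at every point. So $\cE$ is reflexive, and locally free away from $P$ (\S\ref{depth}). In particular $F$ is a vector bundle of rank $n$. By \eqref{c1},
\begin{equation}\label{c1F}
c_1(F)=nc_1(A)=-nD.
\end{equation}

\begin{prop}\label{stable}
Let $\cH$ be a fiberwise ample line bundle on $\cX/T$. Then $F$ is slope stable with respect to $\cH|_Y$.
\end{prop}

\begin{proof}
Write $H$ for the class of $\cH$ on any fiber. Consider the torsion-free quotients of the $\cE_t$, $t\ne0$, whose rank lies strictly between $0$ and $n$ and whose slope is at most that of $\cE_t$. They have finitely many Hilbert polynomials, and the corresponding relative Quot space of $\cE$ is proper over $T$ (\S\ref{quot}). If the proposition fails, its image is not discrete, so it is all of $T$. We can then find an arc in the Quot space, centered over $0$, along which $t$ is not constant.

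Make the base change to this arc, and let $\cS\subset\cE$ be the kernel of the universal quotient. Then $\cS$ is flat over the base, and $\cS_t\subset\cE_t$ for all $t$. On a smooth fiber the Hilbert polynomial determines rank and slope. So $\cS$ has rank $r$ with $0<r<n$, and by \eqref{c1} and \eqref{c1F}
$$c_1(\cS_0)\in H_2(Y),\qquad c_1(\cS_0)\cdot H\ge r\,c_1(A)\cdot H.$$
Some coordinate projection $A^{\oplus n}\to A^{\oplus r}$ restricts to a map $\cS_0\to A^{\oplus r}$ that is generically an isomorphism. Its determinant vanishes on an effective divisor of class $rc_1(A)-c_1(\cS_0)$. This divisor has $H$-degree at most $0$, so it is zero. Hence $rc_1(A)\in H_2(Y)$, contradicting Lemma~\ref{curve}(2).
\end{proof}

\begin{prop}\label{exc}
The bundle $F$ is exceptional, and
$$c_2(F)=\frac{n-1}{2n}\bigl(c_1(F)^2+n+1\bigr).$$
\end{prop}

\begin{proof}
As $\cX/T$ is projective, Proposition~\ref{stable} shows that $F$ is stable for some polarization. So $\Hom(F,F)=\bC$.

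Let $\cV$ be the reflexive hull of $\cEnd\cE\otimes\omega_{\cX/T}$. It is flat over $T$ and $\cV_0$ has no sections supported at $P$ (\S\ref{depth}). Away from $P$ we have $\cV_0=\omega_X^{\oplus n^2}$. Since $\omega_X$ is reflexive and $H^0(\omega_X)=H^2(\cO_X)^*=0$,
$$H^0(X,\cV_0)\subset H^0(X\setminus\{P\},\omega_X)^{\oplus n^2}=H^0(X,\omega_X)^{\oplus n^2}=0.$$
Serre duality and semicontinuity now give $\Ext^2(F,F)=H^0(\cV|_Y)^*=0$.

By flatness $\chi(F)=n\chi(A)$. We compute the left side by Riemann--Roch and \eqref{c1F}, and the right side by Lemma~\ref{curve}(3):
$$n+\frac{n^2}2D^2+\frac n2D\cdot K_X-c_2(F)=n+\frac n2D^2+\frac n2D\cdot K_X-\frac{n^2-1}{2n}.$$
Thus $2nc_2(F)=(n-1)c_1(F)^2+n^2-1$, which is the stated formula. Riemann--Roch for $\cEnd F$ then gives
$$1-\dim\Ext^1(F,F)=\chi(\cEnd F)=n^2+(n-1)c_1(F)^2-2nc_2(F)=1.$$
So $\Ext^1(F,F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
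Part (1) is contained in Lemma~\ref{topology}. For (2), take $A$ from Lemma~\ref{curve} and make the base change $t\mapsto t^a$. By Lemma~\ref{curve}(1) and Proposition~\ref{local}, the sheaf $A^{\oplus n}$ deforms over $(P\in\cX')$. Proposition~\ref{global}, applied to $\cX'/T'$, gives a deformation $\cE$ over $\cX'$. It is reflexive, as noted at the start of this section, and (b) holds because $\cE|_X=A^{\oplus n}$. Propositions~\ref{exc} and~\ref{stable} give (a), (c), and the formula for $c_2(F)$. The formula for $c_1(F)$ is \eqref{c1F}. By Lemma~\ref{curve}(4),
$$c_1(F)\cdot K_Y=-nD\cdot K_X\equiv a\bmod n.$$
The last equality in (d) is Lemma~\ref{curve}(2).
\end{proof}

\section{Background}\label{background}

\subsection{Depth}\label{depth}
We refer to \cite{BS76} for depth, flatness, and semicontinuity on complex spaces. The threefold $\cX$ is normal, because it is flat over $T$ with normal fibers. Let $\cF$ be a coherent sheaf on $\cX$. If $\cF$ is flat over $T$, then at each point of $X$ the depth of $\cF$ exceeds that of $\cF_0$ by one. A reflexive sheaf on a normal space of dimension at least $2$ is torsion-free and has depth at least $2$ at every point. We use two consequences.

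If $\cF$ is reflexive, then it is flat over $T$ and $\cF_0$ has positive depth. That is, $\cF_0$ has no nonzero section supported at a point.

If $\cF$ is flat over $T$ and $\cF_0$ is reflexive, then $\cF$ has depth $3$ along $X$. This is an open condition, so it holds everywhere after shrinking $T$. Thus $\cF$ is maximal Cohen--Macaulay. In particular it is reflexive, and it is locally free at the smooth points of $\cX$ by the Auslander--Buchsbaum formula.

\subsection{Quot spaces}\label{quot}
Let $\cX/T$ be projective, with a fixed relative polarization, and let $\cF$ be a coherent sheaf on $\cX$ that is flat over $T$. Flat families of quotients of $\cF$ with a given Hilbert polynomial are represented by an analytic space proper over $T$, the \emph{relative Quot space}. It is a closed subspace of the product of $T$ with a Quot scheme of projective space; see \cite[\S2.2]{HL97} for the construction. By Grothendieck's lemma \cite[Lemma~1.7.9]{HL97}, the torsion-free quotients of the sheaves $\cF_t$ with slope bounded above by a constant form a bounded family. So they have only finitely many Hilbert polynomials.

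Artin's theorem \cite[Theorem~1.2]{A68} states that if a system of convergent equations $f(t,y)=0$ has a formal power series solution $y(t)$ with $y(0)=0$, then it has a convergent solution agreeing with $y(t)$ to any prescribed order. In particular, if an analytic space over $T$ has a formal section through a point over $0$, then it has a holomorphic section through that point after shrinking $T$.

\end{document}
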